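\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}

\newcommand{\defn}[1]{\emph{#1}}

\begin{document}
\title{Independent Sets in de Bruijn Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the independence number of the de Bruijn graph on words of odd length over every alphabet, and of the binary de Bruijn graph on words of every length. In both cases the answer is a simple expression in the number of necklaces. For odd prime lengths the formula was conjectured by Lichiardopol.

To each word we associate a distinguished factor, its anchor, taken from a comma-free code. Coloring words by the parity of the position of the anchor leaves just one monochromatic edge in each necklace of odd length. For the binary alphabet we construct a variant of the code for which the color does not depend on the first letter.

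As consequences, we prove the case of window size two of a conjecture of Kille, Groot Koerkamp, McAdams, Liu and Treangen on sampling schemes, and we determine the constants of Trotter and Winkler up to an exponentially small error.
\end{abstract}
\maketitle

\section{Introduction}

The \defn{de Bruijn graph} $B(q,n)$ has as vertices the words of length $n$ over an alphabet of $q$ letters. There is an arc $u\to v$ whenever the last $n-1$ letters of $u$ are the first $n-1$ letters of $v$. The constant words carry loops, so there are two independence numbers. We write $\alpha^*(q,n)$ for the largest size of a set of vertices that spans no arc at all, and $\alpha(q,n)$ for the largest size of a set that spans no arcs other than loops. Throughout, $q,n\geq 2$.

The problem of determining these numbers goes back to Bryant and Fredricksen~\cite{BF} in the binary case and to Lichiardopol~\cite{Lich} in general. Let
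\[
Z_q(n)=\frac1n\sum_{d\mid n}\varphi(d)\,q^{n/d}
\]
be the number of necklaces of length $n$. We prove that
\begin{align*}
\alpha^*(q,n)&=\tfrac12\bigl(q^n-Z_q(n)\bigr) &&\text{for all odd $n$ and all $q$,}\\
\alpha^*(2,n)&=\tfrac14\bigl(2^{n+1}-Z_2(n+1)\bigr) &&\text{for all even $n$,}
\end{align*}
and that $\alpha=\alpha^*+1$ in both cases. For odd prime $n$ this is a conjecture of Lichiardopol. To our knowledge, exact values were previously available for only finitely many $n$, even for $q=2$.

The upper bounds on $\alpha^*$ are immediate, and the difficulty lies in the construction. One has to $2$-color the words of length $n-1$ so that the colors alternate around every odd necklace except at one place. If all letters of the necklace are distinct, the parity of the position of the largest letter does this. Over a fixed alphabet, however, the largest letter is almost always repeated. We replace it by the highest ranked factor belonging to the comma-free code of Scholtz~\cite{Scholtz}. This settles odd lengths. For even lengths we modify Scholtz's construction so that it eliminates two words at a time.

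We close with applications to the sampling schemes of~\cite{Kille} and to a Ramsey-type problem of Trotter and Winkler~\cite{TW}. When $n$ is even and $q\geq3$ we obtain only bounds, and the exact value remains open.

\section{Preliminaries and Colorings}

Let $A=\{0,\ldots,q-1\}$. A word is \defn{odd} or \defn{even} according to its length, and positions in a finite word are numbered from $1$. Prefixes and suffixes need not be proper. A \defn{necklace} is an equivalence class of words under rotation. If a necklace in $A^n$ has $p$ elements, then $p$ divides $n$, and its elements form a directed cycle of length $p$ in $B(q,n)$. For $p=1$ the cycle is a loop.

\begin{proposition}\label{prop:upper}
If $n$ is odd, then $\alpha^*(q,n)\leq\frac12(q^n-Z_q(n))$. For every $n$, we have $q\,\alpha^*(q,n)\leq\alpha^*(q,n+1)$.
\end{proposition}

\begin{proof}
A set spanning no arc meets a cycle of odd length $p$ in at most $(p-1)/2$ vertices. Summing over all necklaces gives the first bound. For the second, let $x,y$ be letters and $u,v\in A^n$. An arc $xu\to yv$ in $B(q,n+1)$ implies an arc $u\to v$ in $B(q,n)$. Hence if $I\subseteq A^n$ spans no arc, neither does $\{xu : x\in A,\ u\in I\}$.
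\end{proof}

\begin{definition}
Let $\chi:A^{n-1}\to\{0,1\}$ be a coloring. The \defn{type} of a word $u\in A^n$ is the pair
\[
\bigl(\chi(u_1\cdots u_{n-1}),\ \chi(u_2\cdots u_n)\bigr).
\]
A word of type $(0,0)$ or $(1,1)$ is a \defn{defect} of $\chi$. We write $I(\chi)$ for the set of words of type $(0,1)$.
\end{definition}

If $u\to v$, then the second entry of the type of $u$ is the first entry of the type of $v$. Thus $I(\chi)$ spans no arc. Going once around a necklace, the color changes from $0$ to $1$ as often as from $1$ to $0$. Therefore
\begin{equation}\label{eq:count}
\alpha^*(q,n)\ \geq\ |I(\chi)|=\tfrac12\bigl(q^n-\#\{\text{defects of }\chi\}\bigr).
\end{equation}
For odd $n$, the first bound of Proposition~\ref{prop:upper} is consequently attained once we find a coloring with exactly one defect in each necklace.

We will use a little terminology from the theory of codes. A \defn{prefix code} is a set $X$ of non-empty words, none of which is a proper prefix of another. An \defn{$X$-factorization} of a bi-infinite word is a set of \defn{cuts} between letters that divides it into \defn{blocks} belonging to $X$. If a concatenation of words of a prefix code $X$ occurs immediately after a cut, then those words are the next blocks. We use this fact repeatedly.

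For a non-empty word $z$, let $z^\infty$ be the bi-infinite word $\cdots zzz\cdots$. We call the displayed occurrences of $z$ its \defn{copies}, and the places between consecutive copies the \defn{junctions}.

\section{Markers and anchors}\label{sec:markers}

We define two sequences of codes at once. The \emph{plain} construction applies to every $q$, and the \emph{twin} construction applies to $q=2$. The \defn{twin} of a non-empty binary word is obtained by changing its first letter.

\begin{definition}\label{def:elim}
Let $X_0=A$. Given $X_i$, let $a_i$ be the lexicographically first among the shortest odd words of $X_i$. In the plain construction put $T_i=\{a_i\}$. In the twin construction put $T_i=\{a_i,b_i\}$, where $b_i$ is the twin of $a_i$. Then set
\[
X_{i+1}=(X_i\setminus T_i)\ \cup\ \bigl\{\,t\,a_i^m\,y \;:\; t\in T_i,\ m\geq0,\ y\in X_i\setminus\{a_i\}\,\bigr\}.
\]
The words of $T_i$ are the \defn{markers} of \defn{rank} $i$.
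\end{definition}

The plain construction is due to Scholtz~\cite{Scholtz}. It gave a second proof of Eastman's theorem~\cite{Eastman} on maximum comma-free codes of odd length; see also~\cite[Chapter~7]{BPR}. In the plain case, Lemmas~\ref{lem:junction} and~\ref{lem:necklace} below are essentially Scholtz's results. We prove them here because we also need them for twins. All lemmas of this section hold for both constructions, and cases involving $b_i$ do not arise in the plain one.

\begin{example}[Short markers]
In the twin construction, $T_0=\{0,1\}$ and
\[
X_1=\{x0^m1 : x\in\{0,1\},\ m\geq0\}.
\]
Next $T_1=\{001,101\}$. The markers of length $5$ are $x0001$, $x0101$ and $x0111$ with $x\in\{0,1\}$.
\end{example}

\begin{lemma}\label{lem:basic}
The construction is well defined, with $T_i\subseteq X_i$, and has the following properties.
\begin{enumerate}[\upshape(a)]
\item Each $X_i$ is a prefix code.
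\item If $j\leq i$, every odd word of $X_i$ begins with an odd word of $X_j$.
\item Every marker has a unique rank, every odd word of $X_i$ is a marker of rank at least $i$, and $|a_i|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in X_i\setminus\{a_i\}$, both $a_iy$ and $a_ia_iy$ belong to $X_{i+1}$, and one of them is odd. So the construction never stops. In the twin construction, the odd words of $X_i$ are closed under taking twins. This follows by induction, because the twin of $ta_i^my$ is obtained by replacing $t$ with its twin.

Regarded as words over the alphabet $X_i$, the words listed in the definition of $X_{i+1}$ form a prefix code. This gives (a) by induction. An odd word of $X_{i+1}$ either belongs to $X_i$ or begins with a word of $T_i$, which gives (b). Finally, step $i$ removes shortest odd words and adds only strictly longer words. There are finitely many words of each length, and (c) follows.
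\end{proof}

By expanding its blocks, an $X_i$-factorization can be refined to an $X_j$-factorization for any $j\leq i$. A word of $X_i$ may occur in a factorized word without being a block. The next lemma restricts how this can happen.

\begin{lemma}\label{lem:sync}
Fix an $X_i$-factorization of a bi-infinite word. Every occurrence of an odd word $u\in X_i$ ends at a cut. Every cut strictly inside the occurrence is at even distance from its right end.
\end{lemma}

\begin{proof}
This is clear for $i=0$. Assume it for $i$, and consider an $X_{i+1}$-factorization. Call its cuts \emph{coarse}, and call the cuts and blocks of its refinement to $X_i$ \emph{fine}. Definition~\ref{def:elim} shows:
\begin{enumerate}[(1)]
\item the cut after a fine block $a_i$ is not coarse;
\item the cut after a fine block $y\notin T_i$ is coarse;
\item the cut after two consecutive fine blocks $a_i,b_i$ is coarse.
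\end{enumerate}
Consider an occurrence of an odd word $u\in X_{i+1}$.

Suppose first that $u\in X_i\setminus T_i$. By induction, the occurrence ends where some fine block $y$ ends, and all fine cuts inside it are at even distance from its right end. If $y\in T_i$, then $|y|\leq|u|$ and $y\neq u$, so $y$ is a proper suffix of $u$. The cut before $y$ is then inside the occurrence and at odd distance from its right end, which is impossible. Hence $y\notin T_i$, and (2) applies.

Now suppose that $u=ta_i^my$. By induction, the initial $t$ ends at a fine cut. The following fine blocks are therefore $a_i,\ldots,a_i,y$. If $y\notin T_i$, then $u$ ends at a coarse cut by (2). If $y=b_i$, then $m\geq1$ because $u$ is odd, and $u$ ends at a coarse cut by (3). By (1), a coarse cut strictly inside $u$ lies inside $t$ or at the right end of $t$. It is at even distance from the right end of $t$ by induction, and $|u|-|t|$ is even.
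\end{proof}

\begin{lemma}\label{lem:junction}
Let $z$ be a marker of rank $i$. Every occurrence of a marker in $z^\infty$ lies within a single copy of $z$ and has rank at most $i$.
\end{lemma}

\begin{proof}
The copies of $z$ form an $X_i$-factorization. Suppose that an occurrence of an odd word $u\in X_j$, with $j\leq i$, has a junction strictly inside it. In the refined $X_j$-factorization, the block following that junction is odd by Lemma~\ref{lem:basic}(b). By Lemma~\ref{lem:sync}, this block lies within the occurrence, and both of its ends are at even distance from the right end of $u$. This is a contradiction. Hence $u$ lies within one copy.

Suppose that a marker of rank greater than $i$ occurs. It begins with an odd word $v\in X_{i+1}$, which in turn begins with an odd word $u\in X_i$. Since $u$ lies within a copy and $|u|\geq|z|$, it is that copy. So $v$ starts at a junction, and as a word over $X_i$ it is a power of $z$. The only word of $X_{i+1}$ that is, over $X_i$, a power of an element of $T_i$ is $b_ib_i$. This word is even, a contradiction.
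\end{proof}

\begin{lemma}\label{lem:necklace}
A bi-infinite word whose least period $p$ is odd is a shift of $z^\infty$ for some marker $z$ of length $p$.
\end{lemma}

\begin{proof}
Suppose that the word has an $X_i$-factorization invariant under the shift by $p$, as it does for $i=0$. If all blocks equal the same $z\in T_i$, then $|z|$ is a period dividing $p$, and we are done.

Otherwise, some block lies outside $T_i$, or some block $b_i$ follows a block $a_i$. Keep only the cuts after blocks of these two kinds. The sequence of blocks between two consecutive kept cuts has the form $b_i^ra_i^my$, where either $y\notin T_i$, or $y=b_i$ and $m\geq1$. Divide it into $\lfloor r/2\rfloor$ words $b_ib_i$, followed by $a_i^my$ or $b_ia_i^my$ according to the parity of $r$. All these words belong to $X_{i+1}$. We obtain an $X_{i+1}$-factorization that is again invariant under the shift by $p$.

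As $p$ is odd, every invariant factorization has an odd block of length at most $p$. Since $|a_i|\to\infty$, the second alternative cannot hold forever.
\end{proof}

We now order the occurrences of markers in a word. An occurrence of higher rank \defn{beats} one of lower rank. Among occurrences of rank $i$:
\begin{itemize}
\item an occurrence of $b_i$ beats an occurrence of $a_i$;
\item of two occurrences of $a_i$, the left one beats the right one;
\item of two occurrences of $b_i$, the right one beats the left one.
\end{itemize}
This is a total order, and the comparison of two occurrences does not depend on the surrounding letters. Every letter is a marker, so every non-empty word contains an occurrence.

\begin{definition}
The \defn{anchor} of a non-empty finite word $w$ is the occurrence of a marker in $w$ that beats all others. The \defn{anchor coloring} assigns to $w$ the position $\chi(w)$, taken modulo $2$, at which its anchor starts.
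\end{definition}

Reducing the position of an extremal factor modulo a fixed integer is also the idea behind the mod-minimizer of Groot Koerkamp and Pibiri~\cite{GP}, where the competing factors have a fixed length. The markers have varying lengths, and the following property is what leads to exact results.

\begin{lemma}\label{lem:anchor}
Let $z$ be a marker. The anchor of a non-empty prefix of $z$ starts at the first letter of $z$. The anchor of a non-empty suffix of $z$ ends at the last letter of $z$.
\end{lemma}

\begin{proof}
Let $z$ have rank $i$. All markers of rank $i$ have length $|z|$. Thus, by Lemma~\ref{lem:junction}, $z$ is its own anchor, and all other markers occurring in $z$ have smaller rank. It remains to treat proper prefixes and suffixes.

For prefixes we use induction on $|z|$. If $|z|>1$, then $z$ was added at some step $r$, as $z=ta_r^my\in X_{r+1}$. Prefixes of $t$ are covered by induction. Let $w$ be a proper prefix of $z$ with $|w|\geq|t|$. A marker of rank greater than $r$ begins with an odd word of $X_{r+1}$. By Lemma~\ref{lem:sync}, every occurrence of such a word in $z^\infty$ ends at a junction, so none lies in $w$. The same lemma, applied to $X_r$, shows that the occurrences of rank $r$ in $w$ are among the blocks $t,a_r,\ldots,a_r$. The first of these beats the others, whether $t=a_r$ or $t=b_r$.

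Now let $w$ be a non-empty proper suffix of $z$, and let its anchor be an occurrence of $t\in T_j$, where $j<i$. It ends at a cut of the $X_j$-factorization of $z^\infty$. Suppose that this cut is not the end of $z$. Since $z$ is a concatenation of words of $X_{j+1}$, its last $X_j$-block is not $a_j$. So the anchor is followed within $w$ by blocks $a_j^my$, with $m\geq0$ and $y\neq a_j$.

By the choice of $j$ and Lemma~\ref{lem:basic}(c), no odd word of $X_{j+1}$ occurs in $w$. If $m\geq1$, then $ta_j^my$ and $a_j^my$ both belong to $X_{j+1}$ and both occur in $w$, and one of them is odd. Hence $m=0$. The word $ty\in X_{j+1}$ must then be even, so $y$ is odd. It follows that $y\notin X_{j+1}$, which leaves only $y=b_j$. But an occurrence of $b_j$ beats every occurrence of rank $j$ to its left. This contradicts the choice of the anchor.
\end{proof}

\section{Independence and Density}

\subsection{Odd Lengths}
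As a window slides along $z^\infty$, its anchor may change many times. We show that the parity of the anchor's position in $z^\infty$ changes only once per period.

\begin{theorem}\label{thm:odd}
Let $n\geq3$ be odd. In either construction, the anchor coloring of $A^{n-1}$ has exactly one defect in each necklace of length $n$. Consequently
\[
\alpha^*(q,n)=\tfrac12\bigl(q^n-Z_q(n)\bigr).
\]
\end{theorem}

\begin{proof}
Consider a necklace with $p$ elements. Then $p$ is odd, and by Lemma~\ref{lem:necklace} the necklace consists of the factors of length $n$ of $z^\infty$ for a marker $z$ of length $p$. Number the positions of $z^\infty$ so that copy $c$ occupies $cp+1,\ldots,cp+p$. Let $W_j$ be the factor in positions $j+1,\ldots,j+n-1$, and let $s_j$ be the position in $z^\infty$ at which its anchor starts. Then $\chi(W_j)\equiv s_j-j \pmod 2$. So the defects in the necklace correspond to the indices $j\in\{0,\ldots,p-1\}$ for which $s_{j+1}-s_j$ is odd.

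By Lemma~\ref{lem:junction}, the anchor of $W_j$ lies within a single copy, say copy $c_j$. It is also the anchor of the intersection of $W_j$ with this copy. As $|W_j|\geq p-1$, that intersection is a prefix or a suffix of the copy. By Lemma~\ref{lem:anchor}, the anchor shares its left end or its right end with the copy. Both are odd words, so in either case
\begin{equation}\label{eq:parity}
s_j\equiv c_jp+1\equiv c_j+1\pmod 2 .
\end{equation}

Next we claim that $c_j\leq c_{j+1}$. If the anchors of $W_j$ and $W_{j+1}$ are different occurrences, they cannot both lie in both windows. So either the old anchor contains the first letter of $W_j$, or the new anchor contains the last letter of $W_{j+1}$. In both cases some letter of the old anchor lies to the left of some letter of the new one, which proves the claim.

Finally, $c_p=c_0+1$ by periodicity. The non-decreasing sequence $c_0,\ldots,c_p$ therefore changes exactly once, and by $1$. By~\eqref{eq:parity}, there is exactly one defect. The formula follows from~\eqref{eq:count} and Proposition~\ref{prop:upper}.
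\end{proof}

\begin{example}[A necklace of length five]
Take $z=00111$ in the twin construction. The five windows, with anchors underlined, are
\[
\underline{001}1,\qquad 011\underline{1},\qquad 11\underline{1}0,\qquad 1\underline{1}00,\qquad 1\underline{001}.
\]
Their colors are $1,0,1,0,0$. The only defect is $11001$, where the anchor passes to the next copy of $z$.
\end{example}

\subsection{The Binary Alphabet}
The purpose of the twin construction is to make one letter of the window unnecessary.

\begin{theorem}\label{thm:even}
For every even $n\geq2$,
\[
\alpha^*(2,n)=\tfrac12\,\alpha^*(2,n+1)=\tfrac14\bigl(2^{n+1}-Z_2(n+1)\bigr).
\]
\end{theorem}

The theorem rests on the following lemma.

\begin{lemma}\label{lem:first}
In the twin construction, the anchors of a word and of its twin start at the same position.
\end{lemma}

\begin{proof}
Since each $T_i$ consists of two twins, the two words have markers in the same intervals of positions, with the same ranks. The only difference is that $a_i$ and $b_i$ are exchanged in occurrences starting at position $1$. Let $i$ be the largest rank that occurs. If an occurrence of $b_i$ starts after position $1$, then the rightmost such occurrence is the anchor of both words. Otherwise, the leftmost occurrence of rank $i$ is the anchor of both.
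\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $\chi$ be the anchor coloring of $\{0,1\}^n$ in the twin construction. By Lemma~\ref{lem:first}, we may define a coloring $\psi$ of $\{0,1\}^{n-1}$ by
\begin{equation}\label{eq:psi}
\psi(w)=\chi(0w)=\chi(1w).
\end{equation}
For $u\in\{0,1\}^n$, the type of $u$ under $\psi$ equals the type of both $0u$ and $1u$ under $\chi$. By Theorem~\ref{thm:odd}, $\chi$ has $Z_2(n+1)$ defects, so $\psi$ has half as many. Now~\eqref{eq:count} gives the lower bound, and Proposition~\ref{prop:upper} gives the upper bound.
\end{proof}

\subsection{Loops}
We turn to the second independence number, for which constant words are allowed.

\begin{theorem}\label{thm:loops}
If $n$ is odd or $q=2$, then $\alpha(q,n)=\alpha^*(q,n)+1$.
\end{theorem}

For odd prime $n$, the upper bound in this theorem is due to Lichiardopol~\cite{Lich}. We include a proof for all odd $n$.

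\begin{lemma}\label{lem:deficient}
Let $n=2h+1\geq3$, and let $I\subseteq A^n$ span no arcs other than loops. If $I$ contains $x^n$ and $y^n$ for letters $x\neq y$, then some necklace with $n$ elements, whose letters are exactly $x$ and $y$, contains fewer than $h$ words of $I$.
\end{lemma}

\begin{proof}
Suppose not. For $0\leq i<h$, the words
\[
u_{i,j}=x^j\,(yx)^iy\,x^{\,n-2i-1-j},\qquad 0\leq j\leq n-2i-1,
\]
are consecutive on the cycle of a necklace with $n$ elements. We show by induction on $i$ that $u_{i,j}\in I$ for all odd $j$.

The two extreme words $u_{i,0}$ and $u_{i,n-2i-1}$ are not in $I$. Indeed, for $i=0$ they are adjacent to $x^n$, and for $i>0$ there are arcs
\[
u_{i,0}\to u_{i-1,1}\qquad\text{and}\qquad u_{i-1,n-2i}\to u_{i,n-2i-1}.
\]
Deleting the two extreme words from the cycle leaves the path $u_{i,1},\ldots,u_{i,n-2i-2}$, with $2(h-i)-1$ vertices, and another path with $2i$ vertices. The second path contains at most $i$ words of $I$. So the first contains $h-i$ of them, which must be those with $j$ odd. This completes the induction.

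In particular $u_{h-1,1}=(xy)^hx$ lies in $I$. By symmetry, so does $(yx)^hy$. These two words are adjacent, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loops}]
\emph{Odd $n$, upper bound.} Let $I$ span only loops and contain $c$ constant words. Each non-constant necklace with $p$ elements contains at most $(p-1)/2$ words of $I$. By Lemma~\ref{lem:deficient}, at least $\binom c2$ of these necklaces contain fewer. By Theorem~\ref{thm:odd},
\[
|I|\leq\alpha^*(q,n)+c-\tbinom c2\leq\alpha^*(q,n)+1 .
\]

\emph{Odd $n$, lower bound.} Use the plain construction, where $a_0=0$. No word of $X_1$ ends in $0$, so the only marker ending in $0$ is $0$ itself. Hence $\chi(x0^{n-2})=1$ for every letter $x$. Every neighbor of $0^n$, including $0^n$ itself, begins with such a word, and so does not belong to $I(\chi)$. We may therefore add $0^n$ to $I(\chi)$.

\emph{Even $n$ and $q=2$, upper bound.} Let $I$ span only loops. As in Proposition~\ref{prop:upper}, an arc $xu\to yv$ with $u,v\in I$ forces $u=v$ to be constant, and then $yv$ is constant too. Thus
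\[
\{xu: x\in\{0,1\},\ u\in I\}\setminus\{10^n,01^n\}
\]
spans only loops in $B(2,n+1)$. The odd case and Theorem~\ref{thm:even} give $2|I|-2\leq 2\alpha^*(2,n)+1$. So $|I|\leq\alpha^*(2,n)+1$.

\emph{Even $n$ and $q=2$, lower bound.} For $n=2$ take $\{00,11\}$. Let $n\geq4$, and let $\psi(w)=\chi(1w)$ as in~\eqref{eq:psi}. In the twin construction, each marker of positive rank begins with $x0^m1$ for some letter $x$ and odd $m$, and both words $x01$ are such markers. This has two consequences.
\begin{enumerate}[(1)]
\item If $w=1^i0^{n-1-i}$, then the anchor of $1w$ is its rightmost $1$, and $\psi(w)\equiv i+1\pmod 2$.
\item If $w$ has exactly one factor $01$, ending at position $r$, then the anchor of $1w$ begins with an odd word ending at position $r+1$, and $\psi(w)\equiv r+1\pmod 2$.
\end{enumerate}
Let $v_i=1^i0^{n-i}$ for $0\leq i\leq n$. By (1), $v_i\in I(\psi)$ exactly when $i$ is odd. Apart from loops and the words $v_{i\pm1}$, the neighbors of $v_i$ have the form $01^a0^b$ or $1^b0^a1$ with $a\geq1$ and $b\geq0$. By (2), the type of a word of the first form begins with $1$, and the type of a word of the second form ends with $0$. So none of them lies in $I(\psi)$. We may therefore replace the $n/2$ words $v_i$ with $i$ odd by the $n/2+1$ words $v_i$ with $i$ even.
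\end{proof}

\begin{example}[Prime lengths]
For an odd prime $n$ we have $Z_q(n)=q+(q^n-q)/n$, and so
\[
\alpha(q,n)=\frac{(n-1)(q^n-q)}{2n}+1 .
\]
This is the formula conjectured by Lichiardopol~\cite{Lich}, who proved it for $n=3,5,7$. Majer and Novaga~\cite{MN} established further small cases, including $n=11$ and $n=13$, using computer-checked certificates.
\end{example}

\begin{example}[Binary de Bruijn graphs]
Theorems~\ref{thm:odd}, \ref{thm:even} and~\ref{thm:loops} give $\alpha(2,n)$ for all $n\geq2$. The first values are
\[
\begin{array}{c|cccccccccccc}
n&2&3&4&5&6&7&8&9&10&11&12&13\\\hline
\alpha(2,n)&2&3&7&13&28&55&114&227&466&931&1891&3781
\end{array}
\]
\end{example}

\subsection{Densities}
The binary case gives close bounds for larger alphabets as well.

\begin{corollary}\label{cor:density}
If $n$ and $q$ are even, then
\[
\frac{n}{2n+2}\Bigl(1-4^{-(n+1)/3}\Bigr)\ \leq\ \frac{\alpha^*(q,n)}{q^n}\ \leq\ \frac{n}{2n+2}.
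\]
\end{corollary}

\begin{proof}
Put $N=n+1$. The upper bound follows from Proposition~\ref{prop:upper} and $Z_q(N)\geq q^N/N$. Reducing letters modulo $2$ maps arcs to arcs. Taking preimages and applying Theorem~\ref{thm:even} gives
\[
\frac{\alpha^*(q,n)}{q^n}\geq\frac{\alpha^*(2,n)}{2^n}=\frac12\Bigl(1-\frac{Z_2(N)}{2^N}\Bigr).
\]
Every divisor $d>1$ of $N$ is at least $3$, so $NZ_2(N)\leq 2^N+(N-1)2^{N/3}$. The lower bound follows.
\end{proof}

\begin{example}[Sampling schemes]
A sampling scheme with parameters $(w,k)$ reads $w+k-1$ consecutive letters of a text and selects one of the $w$ factors of length $k$ among them. It is \emph{forward} if the selected position never moves left as the window moves right. Its \emph{density} is the probability that two consecutive windows of a uniformly random text select different positions. Kille, Groot Koerkamp, McAdams, Liu and Treangen~\cite{Kille} proved that every forward scheme has density at least
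\begin{equation}\label{eq:kille}
q^{-(w+k)}\sum_{C}\bigl\lceil |C|/w\bigr\rceil ,
\end{equation}
where $C$ runs over the necklaces of length $w+k$ and $|C|$ is the number of words in $C$. They conjectured that this bound is attained whenever $k\equiv1\pmod w$.

Let $w=2$, so that every scheme is forward. A scheme is a coloring $\chi$ of $A^{k+1}$, where color $1$ selects the left factor and color $0$ the right factor. Two consecutive windows select the same position exactly when together they form a word of $I(\chi)$. By the proofs of Theorems~\ref{thm:odd} and~\ref{thm:even}, the minimum density is
\[
1-\alpha^*(q,k+2)/q^{k+2}
\]
whenever $k$ is odd or $q=2$. For odd $k$ this equals~\eqref{eq:kille}. So the conjecture holds for $w=2$ over every alphabet. Our argument does not settle it for $w\geq3$.
\end{example}

\begin{example}[The Trotter--Winkler constants]
Two sets of integers form a \emph{shift pair} $(S,S')$ if $S=\{i_1,\ldots,i_k\}$ and $S'=\{i_2,\ldots,i_{k+1}\}$ for some $i_1<\cdots<i_{k+1}$. Consider families of events $E_S$ indexed by the $k$-subsets of $\{1,\ldots,M\}$, and let
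\[
\lambda_k=\lim_{M\to\infty}\ \sup_{(E_S)}\ \min_{(S,S')}\ \Pr[E_S\setminus E_{S'}],
\]
where the minimum is over shift pairs. Trotter and Winkler~\cite{TW} showed that
\[
\frac12-\frac1{2k+2}\ \leq\ \lambda_k\ \leq\ \frac12-\frac1{4\lceil k/2\rceil+2}.
\]
These bounds agree for even $k$. For odd $k$ they differ by $1/(2(k+1)(k+2))$.

Let $k$ be odd, and let $\psi$ be the coloring~\eqref{eq:psi} with $n=k+1$. Take independent fair bits $\xi_1,\xi_2,\ldots$, and let $E_S$ be the event that $\psi(\xi_{i_1}\cdots\xi_{i_k})=0$. Then $\Pr[E_S\setminus E_{S'}]=\alpha^*(2,k+1)/2^{k+1}$ for every shift pair. By Corollary~\ref{cor:density},
\[
\Bigl(\frac12-\frac1{2k+4}\Bigr)\Bigl(1-4^{-(k+2)/3}\Bigr)\ \leq\ \lambda_k\ \leq\ \frac12-\frac1{2k+4}.
\]
Thus the upper bound of Trotter and Winkler is correct up to an exponentially small error. For $k=1,3,5$ the construction recovers the known lower bounds $1/4$, $3/8$ and $27/64$. It continues with $\lambda_7\geq113/256$ and $\lambda_9\geq465/1024$. We do not determine $\lambda_k$ exactly for odd $k\geq3$.
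\end{example}

\end{document}
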